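# A short construction of strict transfer operator approaches for all non-compact geometrically finite hyperbolic orbisurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wabnitz, building on work of Pohl and of Pohl–Wabnitz, proved that a geometrically finite, non-cocompact Fuchsian group with hyperbolic elements admits a strict transfer operator approach, provided that its isometric spheres satisfy a condition (A). We give a short direct proof that uses only textbook facts about Fuchsian groups. It treats cusps, funnels and cone points together, and it does not need condition (A).

## 1. Introduction

A *strict transfer operator approach* for a Fuchsian group $\Gamma$ is a uniformly expanding Markov system of Möbius maps that codes every closed geodesic exactly once. Fedosova and Pohl [FP] introduced the notion. They showed that such a system represents the Selberg zeta function, and its twists with non-expanding cusp monodromy, as Fredholm determinants.

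### Previous results

Such systems were first known for particular groups, including Schottky groups, the modular group [Se, Ma] and Hecke triangle groups [MP]. The most general result is Theorem A of Wabnitz [Wa]. It gives an explicit strict transfer operator approach for every geometrically finite, non-cocompact Fuchsian group with hyperbolic elements that satisfies the following condition.

> **(A)** If an isometric sphere contributes a segment to the boundary of the common exterior of all isometric spheres, then its summit lies in the interior of that segment.

The proof has three parts.

1. Pohl's cusp expansion algorithm [Po1] constructs a cross section when there is a cusp and (A) holds.
2. Wabnitz [Wa] treats groups without cusps. He applies the algorithm to an auxiliary group with a cusp and transfers the result back.
3. The monograph-length paper [PW] turns these cross sections into strict transfer operator approaches, by steps of reduction, extension, translation, induction and acceleration.

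Pohl's survey of July 2026 [Po2, §4] names this combination as the state of the art. It describes existence for all non-compact geometrically finite orbisurfaces as expected, on the basis of ongoing work.

### What is new

**Theorem.** *Every geometrically finite, non-cocompact Fuchsian group $\Gamma$ that contains a hyperbolic element admits a strict transfer operator approach, with an explicit structure tuple.*

*If $\Gamma$ is non-elementary, the tuple is obtained from any Dirichlet polygon by the formulas of §6. The complex domains are then pairwise disjoint Euclidean discs.*

This contains [Wa, Theorem A] and removes condition (A). The proof replaces all three parts above and uses no result from them. It rests on four observations.

- If one marks an ideal vertex of each tile of a polygonal tessellation, then the geodesics joining the marks of adjacent tiles cannot cross. This leads to an invariant family of boundary arcs with the Markov property (§3).
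- Take as *states* the triples of consecutive nested arcs that have no common endpoint. Passing to the next state accelerates all cusps at once (§4).
- Adding the Hermitian forms of the three arcs of a state gives its complex domain (§5).
- Choosing orbit representatives with disjoint arcs makes the count of conjugacy classes exact (§§6–7).

Coding geodesics by an ideal tessellation goes back to Artin and Series [Se], and it underlies [Po1]. Our geodesics are a combinatorial variant of the dual of the Ford tessellation, as in Epstein–Penner [EP]. Inducing away from parabolic points goes back to Bowen–Series [BS], and the acceleration used here is in the spirit of [MP, PW].

## 2. The definition and the classical input

Let $S=\mathbb R\cup\{\infty\}$ be the boundary of the upper half-plane $\mathbb H$. Let $\Lambda$ be the limit set of $\Gamma$, and let $\Lambda_{\rm st}$ be $\Lambda$ minus the parabolic fixed points. For $I\subset S$ put $I_{\rm st}=I\cap\Lambda_{\rm st}$.

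An *arc* is an open arc of $S$ with two distinct endpoints. We write $J\Subset I$ if $\overline J\subset I$. The attracting and repelling fixed points of a hyperbolic element $h$ are $h^+$ and $h^-$. Diameters, and distances on $S$, are Euclidean ones in the disc model.

### Strict transfer operator approaches

We restate the definition from [FP, §4], which is also recalled in [PW]. A *structure tuple* consists of:

- a finite set $A$ and intervals $I_a\subset S$ for $a\in A$;
- for each $(a,b)\in A^2$, a finite set $C_{a,b}\subset\Gamma$, a finite set $P_{a,b}\subset\Gamma$ of parabolic elements, and a family $(g_p)_{p\in P_{a,b}}$ in $\Gamma$.

Write $G_{a,b}$ for the family consisting of the elements of $C_{a,b}$ and the elements $g_pp^n$ with $p\in P_{a,b}$, $n\ge1$. The tuple is a *strict transfer operator approach* if it has the following five properties.

**Property 1.** If $p\in P_{a,b}$, then $p^n\notin P_{a,b}$ for $n\ge2$. For every $b\in A$ there is a disjoint decomposition
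$$I_{b,\rm st}=\bigsqcup_{a\in A}\ \bigsqcup_{g\in G_{a,b}}g^{-1}I_{a,\rm st}.$$

This defines a map $F$ on $\bigcup_b I_{b,\rm st}\times\{b\}$ with branches $(z,b)\mapsto(gz,a)$. Let $\mathrm{Per}_n\subset\Gamma$ be the set of elements that give a branch of $F^n$ from some index to the same index. Thus
$$\mathrm{Per}_n=\{g_n\cdots g_1:\ g_i\in G_{a_i,a_{i-1}},\ a_0,\dots,a_n\in A,\ a_n=a_0\}.$$
Put $\mathrm{Per}=\bigcup_{n\ge1}\mathrm{Per}_n$.

**Property 2.** The sets $\mathrm{Per}_n$ are pairwise disjoint.

**Property 3.** Every element of $\mathrm{Per}$ is hyperbolic, and its primitive root lies in $\mathrm{Per}$. Every hyperbolic conjugacy class meets $\mathrm{Per}_n$ for exactly one $n$.

**Property 4.** Let $h_0$ be primitive hyperbolic and $m\geq1$. If the conjugacy class of $h_0^m$ meets $\mathrm{Per}_n$, then it does so in exactly $n/m$ elements.

**Property 5.** There are open, connected, simply connected sets $E_a\subset\widehat{\mathbb C}$ and an element $\xi\in\mathrm{PSL}_2(\mathbb R)$ such that for all $a,b\in A$:

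- (i) $\overline{I_{a,\rm st}}\subset E_a$;
- (ii) $\xi\overline{E_a}$ is a bounded subset of $\mathbb C$, and $g\xi^{-1}\infty\notin\overline{E_a}$ for $g\in C_{a,b}$;
- (iii) $g^{-1}\overline{E_a}\subset E_b$ for $g\in C_{a,b}$;
- (iv) for $p\in P_{a,b}$, one compact subset of $E_b$ contains all the sets $p^{-n}g_p^{-1}\overline{E_a}$, $n\ge1$;
- (v) for $p\in P_{a,b}$, the set $g_p^{-1}\overline{E_a}$ does not contain the fixed point of $p$.

### Elementary groups

The definition is invariant under conjugation. Up to conjugation, an elementary group with a hyperbolic element is $\langle h\rangle$ or $\langle h,\ z\mapsto-1/z\rangle$, where $hz=\lambda z$ and $\lambda>1$.

In the first case take $A=\{0,\infty\}$ and
$$E_0=\{|z|<\tfrac12\},\qquad E_\infty=\{|z|>2\}\cup\{\infty\},\qquad I_a=E_a\cap S.$$
Put $C_{0,0}=\{h\}$ and $C_{\infty,\infty}=\{h^{-1}\}$. Let the other $C_{a,b}$ and all $P_{a,b}$ be empty, and choose $\xi$ with $\xi(1)=\infty$. In the second case $h$ is conjugate to $h^{-1}$, and we keep only the index $0$.

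Then $I_{a,\rm st}=\{a\}$, and $\mathrm{Per}_n$ is $\{h^n,h^{-n}\}$ or $\{h^n\}$ respectively. All five properties are immediate.

**From now on $\Gamma$ is non-elementary.**

### Classical facts

We use only the following standard facts; see [Be, Chapters 5 and 8–10].

**Fact 1.** The set $\Lambda$ is perfect and lies in the closure of every $\Gamma$-orbit in $S$. The stabilizer of a point of $S$ is trivial or infinite cyclic. In particular, the hyperbolic fixed points lie in $\Lambda_{\rm st}$ and are dense in $\Lambda$. Every infinite subgroup of $\Gamma$ contains a hyperbolic or parabolic element.

**Fact 2.** There is a closed, convex, finite-sided fundamental polygon $D$ whose *tiles* $gD$, $g\in\Gamma$, form a locally finite family. Any Dirichlet polygon will do. The set
$$\Sigma=\{s\ne1:\ D\cap sD\text{ contains a segment}\}$$
of side pairings is finite and symmetric, and it generates $\Gamma$.

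**Fact 3.** Let $\partial_\infty D$ be the set of points of $S$ in the closure of $D$. Then $\Gamma\cdot\partial_\infty D=S\setminus\Lambda_{\rm st}$. In other words, the points at infinity of the tiles are exactly the ordinary points and the parabolic fixed points.

A convex set of diameter greater than $\varepsilon$ meets a compact subset of $\mathbb H$ that depends only on $\varepsilon$. So for each $\varepsilon>0$, only finitely many tiles have diameter greater than $\varepsilon$.

## 3. Walls and arcs

The set $\partial_\infty D$ is a finite union of points and closed arcs. It is nonempty because $\Gamma$ is not cocompact, and it is not all of $S$ by Fact 3. Let $W$ be its boundary in $S$, that is, the finite set of ideal vertices of $D$. Fix $y\in W$.

A **wall** is a geodesic whose two distinct endpoints are
$$\{gy,\ gw\}\quad\text{or}\quad\{gy,\ gsy\},\qquad g\in\Gamma,\ w\in W,\ s\in\Sigma .$$
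The walls form finitely many $\Gamma$-orbits, and their endpoints lie outside $\Lambda_{\rm st}$.

**Lemma 1.**

- (a) *For each $\varepsilon>0$, only finitely many walls have endpoints more than $\varepsilon$ apart.*
- (b) *Distinct walls are disjoint in $\mathbb H$.*
- (c) *Every point of $\Gamma y$, and every parabolic fixed point, is an endpoint of a wall.*
- (d) *For every hyperbolic $h\in\Gamma$, some wall separates $h^+$ from $h^-$.*

*Proof.* To a wall of the first kind attach the tile $gD$. To a wall of the second kind attach the adjacent tiles $gD$ and $gsD$. If a wall has several descriptions, fix one. Whenever $kD$ is attached to a wall, $ky$ is an endpoint of that wall.

(a) If the endpoints are more than $\varepsilon$ apart, then an attached tile has diameter greater than $\varepsilon/2$. There are finitely many such tiles, and each is attached to finitely many walls.

(b) By convexity, the endpoints of a wall are joined by a path in $\mathbb H$ that runs in the interior of the union of its attached tiles. This path meets no other tile.

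Suppose that two walls cross. Then their four endpoints are distinct and interlaced, so the two paths meet. Hence some tile $kD$ is attached to both walls. But then $ky$ is a common endpoint, a contradiction.

(c) The graph with vertex set $\Gamma W$ and the walls as edges is connected, because $\Sigma$ generates $\Gamma$. It has more than one vertex, so every vertex is an endpoint of a wall.

The interior of $\partial_\infty D$ misses $\Lambda_{\rm st}$, and hence misses $\Lambda$. By Fact 3, every parabolic fixed point therefore lies in $\Gamma W$.

(d) Let $B$ be either of the two arcs with endpoints $h^\pm$. It contains a point outside $\Lambda_{\rm st}$, because if it meets $\Lambda$ then it meets $\Gamma y$. By Fact 3, $B$ meets a component of some set $g\,\partial_\infty D$. This component avoids $h^\pm$, so it lies in $B$, and it contains a point of $gW$.

Thus the connected graph in (c) has vertices in both arcs and none at $h^\pm$. Some edge joins the two arcs. ∎

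Each wall cuts $S$ into two arcs. Let $\mathcal I$ be the set of arcs cut off by those walls that have limit points on both sides.

The group $\Gamma$ acts on $\mathcal I$ with finitely many orbits. The action is free: an element preserving an arc fixes both endpoints, and these are not hyperbolic fixed points. Lemma 1(a) gives:

$(*)$ *For any two arcs $J\subset I$, only finitely many $X\in\mathcal I$ satisfy $J\subset X\subset I$.*

A **child** of $I\in\mathcal I$ is a maximal member of $\mathcal I$ properly contained in $I$.

**Lemma 2.** *Each $I\in\mathcal I$ has finitely many children. They are pairwise disjoint and cover $I_{\rm st}$.*

*Proof.* By Lemma 1(a) and (b), the walls are locally finite and disjoint. They cut $\mathbb H$ into open convex *cells*. The complement of a cell $R$ is a disjoint union of closed half-planes, one for each wall bounding $R$. Call the arcs at infinity of these half-planes the *outer arcs* of $R$.

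Let $g\in\Gamma$ be hyperbolic or parabolic. Then there is a wall such that every $\langle g\rangle$-orbit in $\mathbb H$ has points on both sides of it. For hyperbolic $g$, take the wall from Lemma 1(d). For parabolic $g$, take a wall ending at its fixed point. So $g$ preserves no cell, and cells have finite stabilizers by Fact 1.

An element of $\Gamma$ that takes one outer arc of $R$ to another preserves $R$. Since there are finitely many orbits of walls, $R$ has only finitely many outer arcs.

Now let $R$ be the cell adjacent to the wall of $I$, on the side of $I$. Its outer arcs are $S\setminus\overline I$ and disjoint arcs $J_1,\dots,J_l\subsetneq I$. Every wall misses $R$, so both of its endpoints lie in the closure of a single outer arc. This has two consequences.

First, every $J\in\mathcal I$ with $J\subsetneq I$ lies in some $J_i$. Hence the children of $I$ are those $J_i$ that meet $\Lambda$.

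Second, the open set $I\setminus\bigcup_i\overline{J_i}$ misses $\Gamma y$ by Lemma 1(c), and therefore misses $\Lambda$. The endpoints of the $J_i$ are not in $\Lambda_{\rm st}$, so the children cover $I_{\rm st}$. ∎

## 4. States

A **chain** is a finite or infinite sequence in $\mathcal I$ in which each term is a child of the preceding one. A **state** is a chain
$$x=(X_0,X_1,X_2)\qquad\text{with}\qquad X_2\Subset X_0 .$$
Equivalently, its three arcs have no common endpoint. Put $I_x=X_2$. By Lemma 2, $\Gamma$ acts on the states with finitely many orbits, and the action is free.

A state $x'$ is a **successor** of $x$, written $x\to x'$, if some chain with at least four terms begins with $x$, ends with $x'$, and has no other state among its consecutive triples.

Two distinct nested arcs have at most one common endpoint. Therefore:

$(**)$ *If a chain with at least three terms contains no state, then all of its arcs have a common endpoint.*

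**Lemma 3.** *Let $x$ be a state.*

- (a) *The set $I_{x,\rm st}$ is the disjoint union of the sets $I_{x',\rm st}$ over all successors $x'$ of $x$.*
- (b) *Suppose that $x$ has infinitely many successors. Then there are a parabolic $t\in\Gamma$ and pairwise $\Gamma$-inequivalent states $x_1,\dots,x_l$ such that the successors are exactly the states $t^nx_i$ with $n\ge0$ and $1\le i\le l$. The fixed point of $t$ is an endpoint of the first arc of each $x_i$.*

*Proof.* Write $x=(X_0,X_1,X_2)$.

(a) Clearly $I_{x'}\subset I_x$ for every successor $x'$. Let $z\in I_{x,\rm st}$. By Lemma 2, $x$ extends uniquely to an infinite chain $X_0,X_1,X_2,\dots$ of arcs containing $z$.

Suppose that $X_1,X_2,\dots$ contains no state. By $(**)$, these arcs share an endpoint $u$. They then all contain the subarc of $X_1$ between $u$ and $z$, contrary to $(*)$. So $X_1,X_2,\dots$ contains a first state. It is the unique successor $x'$ with $z\in I_{x'}$.

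(b) If $X_1$ and $X_2$ had no common endpoint, the successors would be the finitely many chains $(X_1,X_2,J)$. So they have a common endpoint $u$.

Continue the chain $X_1,X_2,X_3,\dots$ for as long as possible by taking the child with endpoint $u$. There is at most one such child at each step. By $(**)$, the successors of $x$ are exactly the triples
$$(X_k,X_{k+1},J),\qquad k\ge1,\quad J\text{ a child of }X_{k+1}\text{ that does not have }u\text{ as an endpoint}.\tag{1}$$

There are infinitely many successors, so the chain is infinite and two of its arcs are $\Gamma$-equivalent. The element relating them preserves the orientation of $S$, so it fixes $u$. Since $u\notin\Lambda_{\rm st}$, the stabilizer of $u$ is generated by a parabolic element $t$. Replacing $t$ by $t^{-1}$ if necessary, we have $tX_1\subsetneq X_1$.

By $(*)$, a chain leads from $X_1$ to $tX_1$, and all of its arcs have the endpoint $u$. Hence $tX_1=X_{1+d}$ for some $d\ge1$. It follows that $tX_k=X_{k+d}$ for all $k\geq 1$.

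Let $x_1,\dots,x_l$ be the triples (1) with $k\le d$. The successors of $x$ are then exactly the $t^nx_i$ with $n\ge0$.

If $gx_i=x_j$, then $g$ fixes $u$, because $u$ is the common endpoint of the first two arcs of both states. So $g$ is a power of $t$. The restriction $1\le k\le d$ forces $g=1$ and $i=j$. ∎

## 5. Discs

Regard $\widehat{\mathbb C}$ as the projective line of $\mathbb C^2$. An indefinite Hermitian form $q$ on $\mathbb C^2$ defines an open round disc $\{q>0\}\subset\widehat{\mathbb C}$ with closure $\{q\ge0\}$. Write $q\le q'$ if $q'-q$ is positive semidefinite, and $q<q'$ if it is positive definite.

Write an arc as $I=g(0,\infty)$ with $g\in\mathrm{SL}_2(\mathbb R)$, and define $q_I$ by
$$q_I(gv)=\operatorname{Re}(v_1\overline{v_2}),\qquad v\in\mathbb C^2.$$
This does not depend on the choice of $g$, since diagonal matrices in $\mathrm{SL}_2(\mathbb R)$ preserve the right side. The assignment $I\mapsto q_I$ is equivariant.

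The disc $\Delta_I=\{q_I>0\}$ meets $S$ exactly in $I$. If $I$ is a bounded real interval, then $\Delta_I$ is the Euclidean disc with diameter $I$.

**Lemma 4.** *If $J\subset I$, then $q_J\le q_I$. If $J\Subset I$, then $q_J<q_I$.*

*Proof.* We may assume $I=(0,\infty)$. Then $J=gI$ for a matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb R)$ with nonnegative entries, and $J\Subset I$ means $bc>0$. We compute
$$(q_I-q_J)(gv)=ac\,|v_1|^2+2bc\operatorname{Re}(v_1\overline{v_2})+bd\,|v_2|^2 .$$
This form has nonnegative diagonal entries and determinant $bc(ad-bc)=bc$. ∎

For a state $x=(X_0,X_1,X_2)$ write $q_i=q_{X_i}$, and put
$$E_x=\{q_0+q_1+q_2>0\},\qquad K_x=\{q_1+2q_2\ge0\}.$$
The set $K_x$ is compact, and $E_{gx}=gE_x$ for $g\in\Gamma$.

Lemma 4 gives $q_2\le q_1\le q_0$ and $q_2<q_0$. Hence
$$3q_2\ \le\ q_1+2q_2\ <\ q_0+q_1+q_2\ <\ 3q_0 .$$
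In particular $q_0+q_1+q_2$ is indefinite, so $E_x$ is a round disc. Moreover,
$$\overline{I_x}\subset K_x\subset E_x\qquad\text{and}\qquad\overline{E_x}\subset\Delta_{X_0}.\tag{2}$$

If $x\to x'$, then the first arc of $x'$ lies in $X_1$ and the other two lie in $X_2$. So the form defining $E_{x'}$ is at most $q_1+2q_2$, and
$$\overline{E_{x'}}\subset K_x\qquad\text{whenever }x\to x'.\tag{3}$$

## 6. The structure tuple

Choose a set $A$ of representatives for the $\Gamma$-orbits of states **whose first arcs are pairwise disjoint bounded intervals of $\mathbb R$**.

To do this, take pairwise disjoint bounded open intervals $U$ meeting $\Lambda$, one for each orbit. Any $X\in\mathcal I$ can be moved into any such $U$. Indeed, $S\setminus\overline X$ meets $\Lambda$, so Fact 1 gives a hyperbolic $h$ with $h^-\notin\overline X$, and an element $k$ with $kh^+\in U$. Then $kh^nX\subset U$ for large $n$.

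For $a\in A$, the interval $I_a$ and the disc $E_a$ have already been defined. The remaining data are as follows.

- If $b\in A$ has finitely many successors, put
$$C_{a,b}=\{g\in\Gamma:\ b\to g^{-1}a\},\qquad P_{a,b}=\emptyset .$$
- Otherwise put $C_{a,b}=\emptyset$, and take $t,x_1,\dots,x_l$ from Lemma 3(b) applied to $b$. If no $x_i$ lies in $\Gamma a$, put $P_{a,b}=\emptyset$. If $x_i=ka$ with $k\in\Gamma$, then $i$ and $k$ are unique, and we put
$$P_{a,b}=\{p\},\qquad p=t^{-1},\qquad g_p=k^{-1}t .$$

In the last case, $(g_pp^n)^{-1}a=t^{n-1}x_i$ for $n\ge1$. Since $\Gamma$ acts freely on the states, in all cases
$$g\mapsto g^{-1}a\ \text{ is a bijection from }G_{a,b}\text{ onto the successors of }b\text{ in }\Gamma a.\tag{4}$$

**Proof of Property 1.** The decomposition is Lemma 3(a), rewritten using (4). The condition on powers holds because $P_{a,b}$ has at most one element. ∎

**Proof of Property 5.** Take $\xi=1$. By (2) and the choice of $A$, the $E_a$ are pairwise disjoint bounded discs, and (i) holds.

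By (2), (3) and (4),
$$g^{-1}\overline{E_a}\subset K_b\subset E_b\qquad\text{for every }g\in G_{a,b}.$$
This gives (iii) and (iv). It also gives (ii), because $\infty\notin E_b$.

For (v), note that $g_p^{-1}\overline{E_a}=t^{-1}\overline{E_{x_i}}$. The fixed point of $t$ is an endpoint of the first arc of $x_i$. By (2) it is not in $\overline{E_{x_i}}$, and hence it is not in $t^{-1}\overline{E_{x_i}}$. ∎

## 7. Counting conjugacy classes

For a hyperbolic $h\in\Gamma$ put
$$\mathcal I(h)=\{I\in\mathcal I:\ h^+\in I,\ h^-\notin I\}.$$

**Lemma 5.**

- (a) *Ordered by reverse inclusion, $\mathcal I(h)$ is a two-sided infinite chain. Its states form a sequence $\cdots\to x_j\to x_{j+1}\to\cdots$, $j\in\mathbb Z$, which we call the **track** of $h$. There is an integer $n(h)\ge1$ with $hx_j=x_{j+n(h)}$ for all $j$.*
- (b) *Let $g\in\Gamma$, and suppose that a path $x\to\cdots\to gx$ has $n\ge1$ steps. Then $g$ is hyperbolic, $x$ lies on the track of $g$, and $n=n(g)$.*

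*Proof.* (a) The set $\mathcal I(h)$ is nonempty by Lemma 1(d). The walls of its members are disjoint and all cross the axis of $h$, so its members are nested.

Fix $I\in\mathcal I(h)$. Then $hI\Subset I$, and every member of $\mathcal I(h)$ lies between two of the arcs $h^kI$, $k\in\mathbb Z$. By $(*)$, the set $\mathcal I(h)$ is ordered like $\mathbb Z$.

Any member of $\mathcal I$ that lies between two members of $\mathcal I(h)$ belongs to $\mathcal I(h)$. So $\mathcal I(h)$ is a chain, and $h$ shifts it forward. Since $hI\Subset I$, it contains a state by $(**)$. The assertions about the track follow.

(b) The chains underlying the path and its $\langle g\rangle$-translates join up to form a chain $(X_k)_{k\in\mathbb Z}$. Here $x=(X_0,X_1,X_2)$, and $gX_k=X_{k+d}$ for some $d\ge1$.

Now $g^2X_0\subset X_2\Subset X_0$. Hence $g^2$ has an attracting fixed point in $X_0$ and a repelling fixed point outside $X_0$. So $g$ is hyperbolic and $X_0\in\mathcal I(g)$.

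Every $X_k$ lies between two $\langle g\rangle$-translates of $X_0$, so it belongs to $\mathcal I(g)$. A chain skips no member of $\mathcal I(g)$, so $(X_k)$ is all of $\mathcal I(g)$. The path is therefore the part of the track from $x$ to $gx$. ∎

Put $H_n=\{g^{-1}:g\in\mathrm{Per}_n\}$. Properties 2–4 are unaffected by inversion, so it suffices to check them for the sets $H_n$.

By (4), sequences $g_i\in G_{a_i,a_{i-1}}$ correspond exactly to paths
$$a_0\to g_1^{-1}a_1\to g_1^{-1}g_2^{-1}a_2\to\cdots .$$
Thus $h\in H_n$ if and only if a path with $n$ steps leads from some $a\in A$ to $ha$. By Lemma 5,
$$H_n=\{h\in\Gamma\text{ hyperbolic}:\ n(h)=n\text{ and the track of }h\text{ meets }A\}.\tag{5}$$

**Proof of Properties 2 and 3.** By (5), the sets $H_n$ are disjoint and consist of hyperbolic elements. An element and its primitive root have the same track, so $\bigcup_nH_n$ is closed under taking primitive roots.

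Conjugating $h$ translates its track and preserves $n(h)$. Some translate of the track meets $A$. So the class of $h$ meets $H_n$ exactly when $n=n(h)$. ∎

**Proof of Property 4.** Let $h=h_0^m$ with $h_0$ primitive, and let $T$ be their common track. Put $n=n(h)=m\,n(h_0)$.

The centralizer of $h$ is $\langle h_0\rangle$. So the conjugates $k^{-1}hk$ correspond bijectively to the cosets $\langle h_0\rangle k$. By (5), the conjugate $k^{-1}hk$ lies in $H_n$ if and only if $ka\in T$ for some $a\in A$.

For a given $k$ there is at most one such $a$. Indeed, the first arcs of the states in $T$ are nested, whereas those of the states in $kA$ are disjoint. Conversely, every state in $T$ equals $ka$ for a unique pair $(k,a)\in\Gamma\times A$.

Hence the conjugates of $h$ in $H_n$ correspond bijectively to the $\langle h_0\rangle$-orbits in $T$. There are $n(h_0)=n/m$ of these. ∎

This completes the proof of the Theorem.

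## 8. An example and a consequence

**Example.** Take $\Gamma=\mathrm{PSL}_2(\mathbb Z)$ with its standard polygon. Then $W=\{\infty\}$, and the walls are the edges of the Farey tessellation. Every arc has a left and a right child. There are two orbits of states, "left, then right" and "right, then left".

One state is $x=\bigl(S\setminus[-2,-1],\,(-1,\infty),\,(0,\infty)\bigr)$. Its successors have the intervals $(n,n+1)$, $n\ge0$, and $t$ is $z\mapsto z+1$. The formulas of §5 give
$$K_x=\{\operatorname{Re}z\ge-\tfrac13\}\cup\{\infty\},\qquad E_x=\{|z+\tfrac52|^2>\tfrac{13}4\}\cup\{\infty\}.$$
Up to the choice of representatives, this is the continued fraction coding of [Se, Ma].

**Selberg zeta functions.** A finite-dimensional representation $\chi$ of $\Gamma$ has *non-expanding cusp monodromy* if, for every parabolic $p\in\Gamma$, all eigenvalues of $\chi(p)$ have modulus $1$. Fedosova and Pohl [FP, Theorem 4.2] proved the conclusion below for every geometrically finite group that admits a strict transfer operator approach. Combining their result with the Theorem gives:

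**Corollary.** *Let $\Gamma$ be any geometrically finite, non-cocompact Fuchsian group with a hyperbolic element, and let $\chi$ have non-expanding cusp monodromy. For large $\operatorname{Re}s$, the twisted transfer operator $\mathcal L_{s,\chi}$ of the structure tuple above is nuclear of order zero, and the twisted Selberg zeta function satisfies*
$$Z_{\Gamma,\chi}(s)=\det(1-\mathcal L_{s,\chi}).$$
*Both $s\mapsto\mathcal L_{s,\chi}$ and $Z_{\Gamma,\chi}$ extend meromorphically to $\mathbb C$.*
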